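\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\T}{\mathrm{\scriptscriptstyle T}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sub-optimality of the Bayesian lasso by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}\textbf{Abstract}\end{center}
The lasso estimates sparse vectors well, but the posterior distribution of which it is the mode
does not. Bhattacharya, Pati, Pillai and Dunson showed that in the normal means problem the
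Bayesian lasso misses the minimax rate, even when there is only one signal and the global scale is
learned through a hyperprior. Their argument rests on two-sided estimates of high-dimensional
integrals. We prove their theorem with a single affine change of variables. The only property of
the prior that we use is that its density is a non-increasing function of the $\ell_1$ norm. The
result therefore extends to every hyperprior and every empirical Bayes choice of the scale. For
large signals, the same proof raises the lower bound on the contraction radius from
$\sqrt{\log n}$ to order $n^{1/4}$, which is best possible in this generality.

\section{Introduction}

Many penalized estimators for high-dimensional problems are posterior modes. The best known is the
lasso \cite{tib}, which corresponds to independent Laplace priors on the coefficients. The
Bayesian lasso \cite{park} keeps the whole posterior as a description of uncertainty, and usually
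places a hyperprior on the common scale of the coefficients. One would then like the posterior to
concentrate near a sparse truth at the minimax rate, as it does for suitable point mass mixture
priors \cite{cv}.

Bhattacharya, Pati, Pillai and Dunson \cite[Theorem 3.7]{bppd} gave a negative answer. Suppose that
the mean of an $n$-dimensional normal vector has one non-zero entry, of larger order than
$\sqrt{\log n}$, and that the density of the global variance is bounded above on $(0,\infty)$ and
bounded away from zero on $(0,1)$. Their theorem states that the posterior mass of the ball of
radius $\sqrt{\log n}$ around the truth tends to zero. The journal version
\cite[Theorem 4.2]{bdpp} allows any constant multiple of this radius. The argument applies a
criterion from \cite{castillo,cv}, which compares the prior masses of two concentric balls. Most of
the work lies in estimating these masses, by way of Gaussian shift inequalities, a formula of
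Dickey for Dirichlet integrals, and bounds on the incomplete gamma and error functions.

Related negative results are known for a deterministic scale. Castillo, Schmidt-Hieber and van der
Vaart \cite[Theorem 7]{csv} showed that when the truth is zero and the Laplace rate satisfies
$1\le b=o(\sqrt n)$, the squared error under the posterior is at least of order $n/b^2$. A large
$b$, on the other hand, biases the signals. This conflict is discussed in \cite{csv,pss}. For other
loss functions, see \cite{rockova} on prediction and \cite{song} on $\ell_1$ error.

We give a short proof of the theorem of \cite{bppd,bdpp}. We retain from \cite{castillo,cv} the
idea of comparing a ball around the truth with another set that has much more prior mass and a
comparable likelihood. Our contribution is the choice of that set. It is an affine image of the
ball, chosen so that the two sets can be compared point by point and neither mass has to be
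estimated. The bound we obtain also confirms the suspicion, raised in the introduction of
\cite{bdpp}, that the Bayesian lasso is sub-optimal by a power of $n$. The main result is
Theorem \ref{thm:main}, and its complete proof consists of Lemma \ref{lem:cov} and
Section \ref{sec:pfmain}. The remaining results are complements.

\section{Preliminaries}\label{sec:prelim}

We write $\norm{\cdot}_p$ for the $\ell_p$ norm on $\bbR^n$, $e_1,\ldots,e_n$ for the standard
basis, and $l_0[q;n]$ for the set of vectors with at most $q$ non-zero entries. The data follow
the normal means model
\begin{equation}\label{eq:model}
y=\theta_0+\epsilon,\qquad \epsilon\sim \mathrm N_n(0,\mathrm I_n),
\end{equation}
and $\bbE_{\theta_0}$ denotes expectation under \eqref{eq:model}. For $1\le q=o(n)$, the minimax
rate over $l_0[q;n]$ is $s_n=\{q\log(n/q)\}^{1/2}$ \cite{donoho}. Given a prior density $\pi$, we
write $\bbP(\cdot)$ for the prior and $\bbP(\cdot\mid y)$ for the posterior, whose density is
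\[
p(\theta\mid y)\propto \pi(\theta)\,e^{-\norm{y-\theta}_2^2/2}.
\]
Throughout, $B_r=\{\theta:\norm{\theta-\theta_0}_2\le r\}$ with $r>0$.

\section{Concentration properties of the Bayesian lasso}\label{sec:results}

\subsection{Motivation}

The Bayesian lasso is the global-local prior
\begin{equation}\label{eq:bl}
\theta_j\mid\psi,\tau\sim \mathrm N(0,\psi_j\tau),\qquad
\psi_j\sim\mathrm{Exp}(\lambda),\qquad \tau\sim\nu ,
\end{equation}
with the usual independence assumptions and a fixed rate $\lambda>0$. We allow $\nu$ to be any
probability distribution on $(0,\infty)$, possibly depending on $n$. An exponential mixture of
centered normals is a Laplace distribution \cite{west}: given $\tau$, the $\theta_j$ are
independent with density $(b_\tau/2)e^{-b_\tau\abs{x}}$, where $b_\tau=(2\lambda/\tau)^{1/2}$.
Hence
\[
\pi(\theta)=\int (b_\tau/2)^n\,e^{-b_\tau\norm{\theta}_1}\,\nu(d\tau).
\]
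Whatever $\nu$ may be, this density belongs to the class $\mathcal L$ of probability densities on
$\bbR^n$ that satisfy
\begin{equation}\label{eq:mono}
\norm{\theta'}_1\le\norm{\theta}_1\quad\Longrightarrow\quad\pi(\theta')\ge\pi(\theta).
\end{equation}

Property \eqref{eq:mono} is the source of the trouble. Moving one large coordinate a distance $r$
towards zero lowers the $\ell_1$ norm by $r$. Dilating $B_r$ about its center by the factor
$1+n^{-1/2}$ raises the $\ell_1$ norm by at most $r$. If we do both, the prior density does not
fall, while volume is multiplied by at least $2^{\sqrt n}$. Each point moves by at most $2r$, and
for small $r$ the resulting loss of likelihood cannot offset this gain.

\subsection{Prior concentration}

We first record what this observation says about the prior.

\begin{theorem}\label{thm:prior}
If $\pi\in\mathcal L$ and $\norm{\theta_0}_\infty\ge 2r$, then $\bbP(B_r)\le 2^{-\sqrt n}$.
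\end{theorem}

This is the $e^{-C\sqrt n}$ order of concentration found in \cite[Theorem 3.5]{bppd}, here with a
constant that does not depend on the hyperprior. The two-sided integral bounds of
\cite[Theorem 6.4]{bppd} are not needed below, and we do not reprove them.

\begin{remark}
Some condition relating $r$ to $\theta_0$ is necessary, although \cite[Theorem 3.5]{bppd} is
printed without one; a condition of this kind appears in \cite{bdpp}. Indeed, if
$r\ge2\norm{\theta_0}_2$, then $B_r$ contains the centered ball of radius $r/2$. Under
\eqref{eq:bl} we have $\bbE(\norm{\theta}_2^2\mid\tau)=n\tau/\lambda$, so Markov's inequality gives
$\bbP(B_r)\ge\frac12\,\nu\{\tau\le\lambda r^2/(8n)\}$. For $r\ge1$ and the hyperpriors of
\cite{bppd}, this is at least of order $1/n$.
\end{remark}

\subsection{Posterior lower bounds in normal means}

We now state the main result.

\begin{theorem}\label{thm:main}
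Let $\pi\in\mathcal L$ and $\norm{\theta_0}_\infty\ge 2r$. Then, for every $n\ge1$,
\begin{equation}\label{eq:main}
\bbE_{\theta_0}\bbP(B_r\mid y)\le \sqrt2\;2^{-\sqrt n}\,e^{8r^2}.
\end{equation}
In particular, for the Bayesian lasso \eqref{eq:bl} with any hyperprior $\nu$, if
$\theta_0\in l_0[1;n]$ and $\norm{\theta_0}_2^2/\log n\to\infty$, then for every constant $A>0$,
\begin{equation}\label{eq:bppd}
\bbE_{\theta_0}\bbP\big(\norm{\theta-\theta_0}_2\le\sqrt{A\log n}\;\big|\;y\big)\to0 .
\end{equation}
Both conclusions remain valid if $\tau$ is replaced by a positive estimator $\hat\tau(y)$.
\end{theorem}

Statement \eqref{eq:bppd} contains \cite[Theorem 3.7]{bppd} and \cite[Theorem 4.2]{bdpp}. The last
sentence of the theorem answers, for the Bayesian lasso, the question about empirical Bayes raised
in both papers. The bound \eqref{eq:main} also reaches well beyond logarithmic radii. Since
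$\log2-1/2>1/6$, its right side is at most $\sqrt2\,e^{-\sqrt n/6}$ for
\[
r=\min\big\{\norm{\theta_0}_\infty/2,\;n^{1/4}/4\big\}.
\]
The exponent $1/4$ cannot be increased without restricting $\nu$, as the following result shows.

\begin{proposition}\label{prop:sharp}
In \eqref{eq:bl}, fix $\tau=2\lambda/\sqrt n$. If $\theta_0\in l_0[1;n]$, then
$\bbE(\norm{\theta-\theta_0}_2^2\mid y)\le15\sqrt n$ with probability tending to one.
\end{proposition}

A proof is given in the Appendix. Next, we allow several signals.

\begin{theorem}\label{thm:many}
Let $\pi\in\mathcal L$, $1\le q\le n$ and $r=(nq)^{1/4}/4$. If $\theta_0$ has $q$ entries of
absolute value at least $2r$, then
$\bbE_{\theta_0}\bbP(B_r\mid y)\le e^{-\sqrt{nq}/6}+2(q/n)^{1/4}$.
\end{theorem}

When $q=o(n)$ we have $(nq)^{1/4}/s_n\to\infty$. Thus the Bayesian lasso fails to contract at the
minimax rate over $l_0[q;n]$ at every such sparsity level. Finally, the same device applies to the
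other two priors for which \cite{bppd} gives posterior lower bounds.

\begin{theorem}\label{thm:other}
We have $\bbE_{\theta_0}\bbP(B_r\mid y)\to0$ in each of the following cases.
\begin{enumerate}
\item[(i)] The prior is \eqref{eq:bl} with $\tau=c/\log n$ for a constant $c>0$, and $r=s_n$ with
$q(\log n)^2=o(n)$.
\item[(ii)] The prior is $\theta\mid\tau\sim\mathrm N_n(0,\tau\mathrm I_n)$ with any hyperprior on
$\tau$, $r=o(\sqrt n)$, and $\norm{\theta_0}_2\ge(1+\eta)r$ for a fixed $\eta\in(0,1]$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem 3.8]{bppd}. Part (ii), on ridge priors, is a variant of
\cite[Theorem 3.6]{bppd}, which restricts the hyperprior but assumes only
$\norm{\theta_0}_2>r=s_n$.

\section{Proofs of the results in Section \ref{sec:results}}\label{sec:proofs}

All the lower bounds come from the following change of variables. The main theorem uses it with
$L=0$.

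\begin{lemma}\label{lem:cov}
Let $0<\delta\le1$, $\norm{u}_2\le r$ and $L\ge0$, and define
\[
T\theta=\theta-u+\delta(\theta-\theta_0).
\]
Suppose that a prior density satisfies $\pi(T\theta)\ge e^{-L}\pi(\theta)$ for all $\theta\in B_r$.
Then $\bbP(B_r)\le2^{-\delta n}e^L$, and for every $y=\theta_0+\epsilon$,
\begin{equation}\label{eq:cov}
\bbP(B_r\mid y)\le 2^{-\delta n}
\exp\big\{L+4r^2+|\epsilon^\T u|+\delta r\norm{\epsilon}_2\big\}.
\end{equation}
\end{lemma}

\begin{proof}
For $\theta\in B_r$, put $v=\theta-\theta_0$ and $w=T\theta-\theta=\delta v-u$. Since
$\norm{v}_2\le r$ and $\norm{w}_2\le2r$,
\[
\tfrac12\norm{y-T\theta}_2^2-\tfrac12\norm{y-\theta}_2^2
=v^\T w+\tfrac12\norm{w}_2^2-\epsilon^\T w
\le 4r^2+|\epsilon^\T u|+\delta r\norm{\epsilon}_2 .
\]
Hence $p(T\theta\mid y)\ge e^{-K}p(\theta\mid y)$ on $B_r$, where $K$ is the expression in braces
in \eqref{eq:cov}. The affine map $T$ has Jacobian $(1+\delta)^n$, and $1+\delta\ge2^\delta$ on
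$[0,1]$ by convexity. Therefore
\[
1\ge\bbP(TB_r\mid y)=(1+\delta)^n\int_{B_r}p(T\theta\mid y)\,d\theta
\ge2^{\delta n}e^{-K}\,\bbP(B_r\mid y).
\]
The same display with $\pi$ in place of $p(\cdot\mid y)$ and $L$ in place of $K$ gives the bound on
the prior.
\end{proof}

\subsection{Proof of Theorems \ref{thm:prior} and \ref{thm:main}}\label{sec:pfmain}

By symmetry, assume $\theta_{01}\ge2r$. Take $u=re_1$ and $\delta=n^{-1/2}$. If $\theta\in B_r$,
then $\theta_1\ge r$ and $\norm{\theta-\theta_0}_1\le r\sqrt n$, so
\[
\norm{T\theta}_1\le\norm{\theta-re_1}_1+\delta\norm{\theta-\theta_0}_1
\le(\norm{\theta}_1-r)+r=\norm{\theta}_1 .
\]
By \eqref{eq:mono}, Lemma \ref{lem:cov} applies with $L=0$. This proves Theorem \ref{thm:prior},
and gives
\begin{equation}\label{eq:pointwise}
\bbP(B_r\mid y)\le2^{-\sqrt n}\,e^{4r^2+rZ},\qquad
Z=\abs{\epsilon_1}+\norm{\epsilon}_2/\sqrt n .
\end{equation}
Now $rZ\le4r^2+Z^2/16$, and
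$Z^2/16\le\frac12(\epsilon_1^2/4)+\frac1{2n}\sum_{j=1}^n(\epsilon_j^2/4)$. The last expression is a
convex combination of the variables $\epsilon_j^2/4$, so
$\bbE_{\theta_0}e^{Z^2/16}\le\bbE_{\theta_0}e^{\epsilon_1^2/4}=\sqrt2$. This proves
\eqref{eq:main}.

For \eqref{eq:bppd}, take $r=\sqrt{A\log n}$. Then
$\norm{\theta_0}_\infty=\norm{\theta_0}_2\ge2r$ for large $n$, and the right side of
\eqref{eq:main} is $\sqrt2\,n^{8A}2^{-\sqrt n}\to0$. Finally, \eqref{eq:pointwise} holds for every
$y$ and every $\pi\in\mathcal L$, so $\pi$ may be chosen after seeing $y$. \qed

\subsection{Proof of Theorem \ref{thm:many}}

Let $S$ index $q$ entries with $\abs{\theta_{0j}}\ge2r$. Take
$u=rq^{-1/2}\sum_{j\in S}\sign(\theta_{0j})e_j$ and $\delta=\sqrt{q/n}$. For $\theta\in B_r$ and
$j\in S$, the entry $\theta_j$ has the sign of $\theta_{0j}$ and $\abs{\theta_j}\ge r$. Thus
$\norm{\theta-u}_1=\norm{\theta}_1-r\sqrt q$, while $\delta\norm{\theta-\theta_0}_1\le r\sqrt q$.
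So $\norm{T\theta}_1\le\norm{\theta}_1$, and Lemma \ref{lem:cov} gives
\[
\bbP(B_r\mid y)\le2^{-\sqrt{nq}}\,e^{4r^2+rZ},\qquad
Z=|\epsilon^\T u|/r+\delta\norm{\epsilon}_2 .
\]
If $Z\le4r$, this is at most $2^{-\sqrt{nq}}e^{\sqrt{nq}/2}\le e^{-\sqrt{nq}/6}$. Since
$\bbE_{\theta_0}Z\le1+\sqrt q\le2\sqrt q$, Markov's inequality bounds the probability that $Z>4r$
by $2(q/n)^{1/4}$. \qed

\subsection{Proof of Theorem \ref{thm:other}}

In both cases $r=o(\sqrt n)$, and $\norm{\epsilon}_2\le2\sqrt n$ with probability tending to one.
By \eqref{eq:cov}, it is enough to verify the hypothesis of Lemma \ref{lem:cov} with a fixed
$\delta$ and $L=o(n)$.

For (i), take $u=0$ and $\delta=1$. On $B_r$ we have
$\norm{T\theta}_1\le\norm{\theta}_1+r\sqrt n$, so we may take
$L=b_\tau r\sqrt n=O(\sqrt{nq}\,\log n)=o(n)$.

For (ii), the prior density is a non-increasing function of $\norm{\theta}_2$. Write
$\theta_0=\rho re$, where $e$ is a unit vector and $\rho\ge1+\eta$. Take $u=\eta re$ and
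$\delta=\eta^2/6$. On $B_r$ we have $\theta^\T e\ge(\rho-1)r\ge\eta r$, and hence
$\norm{\theta}_2^2-\norm{\theta-u}_2^2\ge\eta(\rho-1)r^2$. In particular,
$\norm{\theta-u}_2\le\norm{\theta}_2\le(\rho+1)r$, so
\[
\norm{\theta}_2-\norm{\theta-u}_2\ge\frac{\eta(\rho-1)r}{2(\rho+1)}\ge\delta r .
\]
Thus $\norm{T\theta}_2\le\norm{\theta}_2$, and we may take $L=0$. \qed

\section*{Appendix}

\subsection*{Proof of Proposition \ref{prop:sharp}}

Here $b=b_\tau=n^{1/4}$. We work on the event $\norm{\epsilon}_\infty\le b/2$, which has
probability at least $1-2ne^{-\sqrt n/8}$. Under the posterior, $x=\theta_j$ has density
proportional to $\exp\{-(x-y_j)^2/2-b\abs{x}\}$. Writing $\bbE$ for expectation under this density,
integration by parts gives
\[
\bbE\, h'(x)=\bbE\big[h(x)\{x-y_j+b\sign(x)\}\big]
\]
for each of the three functions $h$ used below.

With $h(x)=x-y_j$, the quantity $m=\bbE(x-y_j)^2$ satisfies $m\le1+b\sqrt m$, so $m\le2+b^2$. A
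non-zero coordinate of $\theta_0$ therefore contributes at most
$2m+2\epsilon_j^2\le4+5b^2/2$ to the posterior squared error.

If $\theta_{0j}=0$, then $\abs{y_j}\le b/2$. The choice $h(x)=x$ gives $1\ge(b/2)\,\bbE\abs{x}$,
and the choice $h(x)=x\abs{x}$ gives $2\,\bbE\abs{x}\ge(b/2)\,\bbE x^2$. Hence $\bbE x^2\le8/b^2$.
Summing over the coordinates, the posterior squared error is at most
$4+5b^2/2+8n/b^2\le15\sqrt n$. \qed

\end{document}
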